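\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\FA}{{\mathit F\!A}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calT}{{\mathcal T}}

\begin{document}

\title[There Is No Elementary Associator]{There Is No Elementary Associator:\\
Closed Forms and the Kashiwara-Vergne Equations}
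\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal finite type invariant of w-braids and w-knots is written using only the exponential function. Bar-Natan and Dancso hoped that the same circle of ideas would lead to a closed formula for a Drinfel'd associator, at least at tree level. We prove that no elementary formula exists, even in a very wide sense of the word.

Our elementary series in non-commuting variables include everything obtained in finitely many steps by sums, products, the application of arbitrary power series to elements or to their adjoint actions, and the solution of non-singular systems of equations made of these. We show that $\log(e^xe^y)-x-y$ is not a finite sum of commutators of elementary series. Hence no Drinfel'd associator, no tree-level associator, and no solution of the Kashiwara-Vergne problem is elementary. The same holds for symplectic expansions of surface groups.

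On $N\times N$ matrices, an elementary formula is algebraic except for its dependence on $O(N)$ eigenvalues. Using $K_2$ and logarithmic forms, we show that the equations above require at least $(N-1)(N-2)/2$ such parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{A Dream}
Drinfel'd associators are the algebraic input to the universal finite type invariant of knots and tangles. It is known that they exist, but they are hard to compute with. In \cite[Sections 1.1 and 4.2]{BD}, Bar-Natan and Dancso name a closed-form associator as a missing ingredient of ``algebraic knot theory'', and they hope that the study of w-knotted objects will supply one at tree level. There is good reason for the hope. A w-crossing is sent to an exponential, and the next generator, the trivalent vertex, is governed by the Kashiwara-Vergne (KV) equations \cite{KV,AT}, which look much simpler than the pentagon and the hexagons.

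We show that the first KV equation is already an obstacle. In Section~\ref{sec:elementary} we define a class of \emph{elementary} series. It is closed under $\exp$, $\log$, and $(a,b)\mapsto f(\ad a)b$ for every power series $f$, as well as under substitution and implicit functions. It contains the tree-level invariant of every w-tangle without closed components. Throughout, $k$ is any field of characteristic zero and $\ch(x,y):=\log(e^xe^y)$.

\begin{theorem}\label{thm:main}
(Proof in Section~\ref{sec:BCH}). The series $\ch(x,y)-x-y$ is not a finite sum of commutators of elementary series.
\end{theorem}

\begin{theorem}\label{thm:consequences}
(Proof in Section~\ref{subsec:consequences}).
\begin{enumerate}
\item There are no elementary $P,Q$ satisfying the first KV equation
\[ x+y-\ch(y,x)=(1-e^{-\ad x})P+(e^{\ad y}-1)Q. \]
\item There are no invertible elementary $u,v$ satisfying its Alekseev-Torossian form, in either direction:
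\[ \ch(x,y)=uxu^{-1}+vyv^{-1}\qquad\text{or}\qquad e^{x+y}=ue^xu^{-1}\,ve^yv^{-1}. \]
\item No Drinfel'd associator and no tree-level associator is elementary.
\end{enumerate}
\end{theorem}

These statements concern all solutions of the equations, convergent or not. They have nothing to do with the arithmetic of the coefficients: the series $f$ above may be a Gamma function, a polylogarithm, or a series invented for the occasion.

The notion of ``closed form'' in \cite{BD} is an informal one, about usefulness in computations. Like the theorems of Abel and Liouville, ours rules out a specified class of formulae. In particular it does not rule out formulae with integrals or differential equations; see Section~\ref{subsec:limits}.

\subsection{The Story So Far}
Drinfel'd \cite{Dr} constructed an associator from the Knizhnik-Zamolodchikov equation, and its coefficients are combinations of multiple zeta values \cite{LM}. Rational associators can be found degree by degree \cite{Dr,BN1}. The KV problem was solved by Alekseev and Meinrenken \cite{AM2}, and every associator gives a solution \cite{AT,AET}. Burgunder \cite{Bu} described all solutions of the first KV equation in terms of the Eulerian and Dynkin idempotents.

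Finite formulae have been found after passing to a quotient or to a small Lie algebra. See Kurlin \cite{Ku1,Ku2} for metabelian quotients, Lieberum \cite{Li} for $\mathfrak{gl}(1|1)$, and Rouvi\`ere \cite{Ro} for $\mathfrak{sl}_2$. We know of no earlier result that excludes such a formula in the universal case.

\subsection{The Bigger Picture}
Evaluate everything on $N\times N$ matrices. The first KV equation then says that a certain 2-form is exact. This is due to Alekseev and Meinrenken \cite{AM1}, who use forms from \cite{AMM}; a universal version is in \cite{ANXZ}. Up to exact terms, the form in question is Goldman's symplectic form on a character variety of the three-holed sphere. Goldman's form comes from $K_2$ and is logarithmic, as one learns from Fock and Goncharov \cite{FG}; see also \cite{Me,Pa}. By a theorem of Deligne \cite{De}, a non-zero logarithmic form has no algebraic primitive.

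Our contribution is to connect these facts with non-commutative formulae by a count. A formula becomes algebraic once the eigenvalues of its intermediate results are held fixed. That imposes $O(N)$ conditions, while it takes about $N^2/2$ conditions to make Goldman's form vanish. The use of derivations to make sense of ``held fixed'' for formal series follows Ax \cite{Ax}.

\subsection{Plans}
Section~\ref{sec:elementary} introduces elementary series and evaluates them on matrices. Section~\ref{sec:BCH} proves the two theorems above. It quotes two classical results, one on $K_2$ and one on logarithmic forms, and proves everything else. Section~\ref{sec:odds} treats surfaces and finite degrees, and says what is not covered. A glossary follows.

\section{Elementary Series}\label{sec:elementary}

\begin{quote}\small{\bf Section Summary.}
In Section~\ref{subsec:formulae} we define elementary series, check that they are closed under the usual operations, and note that w-tangles give examples. In Section~\ref{subsec:matrices} we show that on $N\times N$ matrices a formula with $n$ steps is algebraic modulo $nN$ parameters.
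\end{quote}

\subsection{Formulae}\label{subsec:formulae}
Let $\FA_m$ be the degree-completed free associative $k$-algebra on $x_1,\dots,x_m$. When $m=2$ we also write $x,y$ for the generators. Given a commutative power series $f=\sum f_{i_1\dots i_l}s_1^{i_1}\cdots s_l^{i_l}$ and elements $a_1,\dots,a_l\in\FA_m$ without constant terms, put
\[ f\langle a_1,\dots,a_l\rangle:=\sum f_{i_1\dots i_l}\,a_1^{i_1}\cdots a_l^{i_l}. \]
This is the ordered functional calculus of Feynman and Maslov \cite{Mas}. Linear combinations, products and $f(a)$ are special cases. So is $f(\ad a)b$, which equals $g\langle a,b,a\rangle$ for $g=f(s_1-s_3)s_2$.

\begin{definition}\label{def:formula}
A \emph{formula with $n$ steps} is a system of equations
\begin{equation}\label{eq:formula}
u_j=f_j\langle z_{j1},\dots,z_{jl_j}\rangle,\qquad j=1,\dots,n,
\end{equation}
where each $f_j$ is an arbitrary power series without constant term, and each $z_{ji}$ is one of the letters $x_1,\dots,x_m,u_1,\dots,u_n$. We require that $I-T$ be invertible, where $T_{ji}$ is the coefficient of $u_i$ in the linear part of the $j$th right hand side.

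By induction on the degree, \eqref{eq:formula} has a unique solution in series without constant terms. An element of $\FA_m$ is \emph{elementary} if it is a constant plus one of the $u_j$ of some formula. The set of elementary series is denoted $\calE_m$.
\end{definition}

\begin{proposition}\label{prop:closure}
\begin{enumerate}
\item $\calE_m$ is a subalgebra, closed under the ordered calculus. In particular it is closed under $\exp$, $\log$ and inversion, where these are defined.
\item Substituting elementary series without constant terms into an elementary series gives an elementary series.
\item Let $p_1,\dots,p_l$ be elementary series without constant terms in $x_1,\dots,x_m,v_1,\dots,v_l$, and let $T$ be the matrix of the linear coefficients of the $v_i$ in them. If $I-T$ is invertible, the solution of $v=p(x,v)$ is elementary.
\item If an automorphism of $\FA_m$ sends each $x_i$ to an elementary series $a_i=x_i+(\text{higher terms})$, then it and its inverse preserve $\calE_m$.
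\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2), write the formulae one after the other, using the outputs of earlier ones as inputs of later ones. The linear part is block triangular. For (3), take a formula in which $p_i=u_{j(i)}$, regard the $v_i$ as unknowns, and add the steps $v_i=u_{j(i)}$. In the linear part at $x=0$, the old steps express $u$ through $v$ and the new ones then say $v=Tv$. So $v=0$ and $u=0$, which is the required invertibility. For (4), apply (3) to $v_i=x_i+v_i-a_i(v)$ and use (2).
\end{proof}

\begin{example}
Take a diagram of a w-tangle with $m$ strands and no closed components. Label the first arc of strand $i$ by $x_i$ and the other arcs by unknowns. At a crossing with over-arc $a$, incoming under-arc $b$ and outgoing under-arc $u_j$, write the Wirtinger relation $u_j=e^{\mp a}be^{\pm a}$. To first order each arc equals its predecessor, so $T$ is nilpotent and we have a formula. The longitudes are products of exponentials of arcs, and hence are elementary. They make up the tree part of the universal finite type invariant of the tangle; compare \cite{BN2}.
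\end{example}

\subsection{Evaluation on Matrices}\label{subsec:matrices}
Fix $N\geq2$. Let $X,Y$ be $N\times N$ matrices whose $2N^2$ entries $t$ are independent variables, and let $R=k[[t]]$. Each $a\in\FA_2$ gives a matrix $a(X,Y)$ over $R$. Put
\[ A=e^X,\qquad B=e^Y,\qquad Z=\log(AB). \]
For a matrix $W$, let $\sigma(W)$ be the list of the $N$ non-leading coefficients of its characteristic polynomial. Let $\chi$ be the combined list $\sigma(X),\sigma(Y),\sigma(AB-1)$.

By the Cayley-Hamilton theorem, $W^p=\sum_{i<N}c_{p,i}(\sigma(W))W^i$, where the polynomial $c_{p,i}$ is weighted homogeneous of weight $p-i$. Hence, for matrices whose entries have no constant terms,
\begin{equation}\label{eq:CH}
f\langle W_1,\dots,W_l\rangle=\sum_{i_1,\dots,i_l<N}\tilde f_{i_1\dots i_l}\bigl(\sigma(W_1),\dots,\sigma(W_l)\bigr)\,W_1^{i_1}\cdots W_l^{i_l},
\end{equation}
with power series $\tilde f_{i_1\dots i_l}$ that depend only on $f$ and $N$.

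\begin{definition}\label{def:parameters}
A finite subset of $R$ is \emph{algebraic modulo $r$ parameters} if it is contained in a list $w=(w_1,\dots,w_M)$ of elements of $R$, with $M\geq r$, such that:
\begin{itemize}
\item The ``parameters'' $w_1,\dots,w_r$ have no constant terms.
\item There are $M$ equations $P_j(t,w)=0$, where each $P_j$ is a polynomial whose coefficients are power series in $\chi,w_1,\dots,w_r$.
\item The Jacobian matrix $J=(\partial P_j/\partial w_i)$ has non-zero determinant in $R$. Here $t$ and $\chi$ are held fixed, and we differentiate all occurrences of $w_i$, including those inside the coefficients.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:count}
Given a formula with $n$ steps in $x$ and $y$, the set of entries of the matrices $U_j=u_j(X,Y)$ is algebraic modulo $nN$ parameters.
\end{proposition}

\begin{proof}
Let $w$ consist of the $nN$ parameters in the lists $\sigma_j=\sigma(U_j)$, followed by the entries of the $U_j$. Use the equations $\sigma_j-\sigma(U_j)=0$, together with the entries of \eqref{eq:formula} rewritten by means of \eqref{eq:CH}. Inside the series $\tilde f$ we write $\sigma_j$ for $\sigma(U_j)$, and members of $\chi$ for $\sigma(X)$ and $\sigma(Y)$.

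The derivative of the first group of equations with respect to the $\sigma_j$ is the identity. By the chain rule, the Schur complement of this block is the Jacobian of the original matrix equations \eqref{eq:formula} with respect to the $U_j$. At $t=0$ it equals $(I-T)\otimes I_{N^2}$, which is invertible.
\end{proof}

\section{The Baker-Campbell-Hausdorff Series}\label{sec:BCH}

\begin{quote}\small{\bf Section Summary.}
In Section~\ref{subsec:bound} we state a quadratic lower bound on the number of parameters and deduce Theorem~\ref{thm:main}. In Section~\ref{subsec:consequences} we pass to the KV equations and to associators. The lower bound is proved in Section~\ref{subsec:proof}.
\end{quote}

\subsection{The Lower Bound}\label{subsec:bound}

\begin{theorem}\label{thm:bound}
(Proof in Section~\ref{subsec:proof}). Let $p_i,q_i\in\FA_2$ be finitely many series, not assumed elementary, such that
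\begin{equation}\label{eq:commutators}
\ch(x,y)-x-y=\sum_i[p_i,q_i].
\end{equation}
If the set of entries of the $N\times N$ matrices $p_i(X,Y)$ and $q_i(X,Y)$ is algebraic modulo $r$ parameters, then $2r\geq(N-1)(N-2)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:bound}]
Suppose the $p_i,q_i$ are elementary. Drop their constant terms, and combine their formulae into one with $n$ steps. By Proposition~\ref{prop:count}, $2nN\geq(N-1)(N-2)$ for every $N$. This fails for $N=2n+3$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:bound} excludes more than the formulae of Definition~\ref{def:formula}. An element of $R$ that is algebraic over $k(t,w)$ can be appended to $w$, along with its minimal polynomial, at no cost in parameters. So algebraic operations are free, including the inversion of operators on tensor powers of the matrix space. For $N=3$ the theorem says that the matrices $p_i,q_i$ cannot all be algebraic in $X$, $Y$ and arbitrary power series in $\chi$.
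\end{remark}

\subsection{Kashiwara-Vergne Solutions and Associators}\label{subsec:consequences}
Of the associator equations we need only the two hexagons,
\begin{equation}\label{eq:hexagons}
e^{\pm(t_{13}+t_{23})/2}=\Phi^{312}\,e^{\pm t_{13}/2}\,(\Phi^{132})^{-1}\,e^{\pm t_{23}/2}\,\Phi^{123}.
\end{equation}
For a Drinfel'd associator $\Phi\in\FA_2$, these hold in the algebra of horizontal chord diagrams on three strands, with $\Phi^{ijl}=\Phi(t_{ij},t_{jl})$.

For a tree-level associator they hold in the group $\exp(\mathfrak{sder}_3)$ of \cite{AT}, and superscripts permute the strands. An element of this group is a triple $g=(g_1,g_2,g_3)$ of group-like elements of $\FA_3$, acting by $x_i\mapsto g_i^{-1}x_ig_i$, with product $(gh)_i=g_i\cdot g(h_i)$. In the Lie algebra, $t_{13}=(x_3,0,x_1)$ and $t_{23}=(0,x_3,x_2)$. To delete strand $i$ is to drop $g_i$ and set $x_i=0$. As usual, an associator is required to become trivial when any strand is deleted. We call a triple elementary if its three members are.

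\begin{proof}[Proof of Theorem~\ref{thm:consequences}]
(1) The right hand side has the form $[x,f(\ad x)P]+[y,g(\ad y)Q]$ for power series $f,g$. Exchange $x$ and $y$ and apply Theorem~\ref{thm:main}.

(2) Put $a=uxu^{-1}$ and $b=vyv^{-1}$. Then $a-x=[u,xu^{-1}]$ and $b-y=[v,yv^{-1}]$, so the first equation contradicts Theorem~\ref{thm:main}. The second says $\ch(a,b)=x+y$, so that $\ch(a,b)-a-b$ is a sum of two commutators of elementary series. Apply the inverse of the automorphism $x\mapsto a$, $y\mapsto b$. By Proposition~\ref{prop:closure}(4), we again contradict Theorem~\ref{thm:main}.

(3) We first show that an elementary associator of either kind gives invertible $p,q,s\in\calE_2$ with
\begin{equation}\label{eq:reduced}
e^{\pm(x+y)/2}=p\,e^{\pm x/2}q^{-1}e^{\pm y/2}s.
\end{equation}
For a Drinfel'd associator, set the central element $t_{12}+t_{13}+t_{23}$ to zero in \eqref{eq:hexagons}. The quotient is $\FA_2$, on $x=t_{13}$ and $y=t_{23}$. At tree level, every factor of \eqref{eq:hexagons} lies in the subgroup of triples that become trivial when strand 3 is deleted. On this subgroup $g\mapsto g_3(x,y,0)$ is a homomorphism, by the product rule above. It sends $\exp(\lambda t_{13}+\lambda' t_{23})$ to $e^{\lambda x+\lambda'y}$, and it gives \eqref{eq:reduced}.

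Multiply the $+$ equation in \eqref{eq:reduced} by the inverse of the $-$ equation:
\[ e^{x+y}=p\,e^{x/2}q^{-1}e^yq\,e^{x/2}p^{-1}=pe^xp^{-1}\,ve^yv^{-1},\qquad v=p\,e^{-x/2}q^{-1}. \]
This contradicts (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}\label{subsec:proof}
The proof has four parts, which we outline first.

\noindent{\bf A universal identity.} Equation~\eqref{eq:commutators} provides a primitive for an explicit 2-form made of $A$ and $B$.

\noindent{\bf Freezing the parameters.} We restrict to the space $\calD$ of directions in which $\chi$ and the parameters are constant. There the identity says that Goldman's form $\Gamma$ is exact in the algebraic de Rham complex of a function field.

\noindent{\bf Logarithmic forms.} The form $\Gamma$ is also a sum of terms $d\log a\wedge d\log b$. Being exact, it vanishes.

\noindent{\bf Counting.} The vanishing of $\Gamma$ forces $\calD$ to have large codimension.

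\subsubsection{A Universal Identity}
A \emph{universal 2-form} is a linear combination, finite in each degree, of expressions $\tr(a\,dx_i\wedge b\,dx_j)$ with $a,b$ words in $x_1,x_2$. It can be evaluated on matrices of any size. For a constant matrix $\xi$, let $\iota_\xi$ be contraction with the vector field $\delta X=[\xi,X]$, $\delta Y=[\xi,Y]$. Thus $\iota_\xi\,da=[\xi,a]$ for all $a\in\FA_2$. The following lemma is a standard fact of non-commutative geometry; compare \cite{CEG}.

\begin{lemma}\label{lem:contraction}
If $\Omega$ is a universal 2-form and $\iota_\xi\Omega=0$ for all sizes and all $\xi$, then $\Omega=0$.
\end{lemma}

\begin{proof}
On tangent vectors $(x_1',x_2')$ and $(x_1'',x_2'')$, the value of $\Omega$ can be written as $\sum_i\tr(x_i'b_i)$. Here $b_i$ is a series in $x_1,x_2,x_1'',x_2''$, each of whose words has exactly one doubly primed letter. Setting $x_i'=[\xi,x_i]$ gives $\tr\bigl(\xi\sum_i[x_i,b_i]\bigr)=0$. No non-zero polynomial vanishes on matrices of all sizes, so $\sum_ix_ib_i=\sum_ib_ix_i$.

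This says that $\sum_ix_ib_i$ is unchanged when the first letter of each word is moved to the end. So the set of its words is closed under rotation. But each of these words contains a doubly primed letter, and none begins with one. Hence there are no such words, and $b_1=b_2=0$.
\end{proof}

For invertible matrices $g,h$, and for $a\in\FA_2$ without constant term, put
\begin{gather*}
\gamma(g,h)=\tr(g^{-1}dg\wedge dh\,h^{-1}),\qquad \mu(g)=g^{-1}dg+dg\,g^{-1},\\
\varpi(a)=\tfrac12\tr\bigl(da\wedge\varphi(\ad a)\,da\bigr),\qquad\text{where }\varphi(s)=\frac{\sinh s-s}{s^2}.
\end{gather*}
Also put $\varepsilon=\sum_i\tr(dp_i\wedge dq_i)=d\sum_i\tr(p_i\,dq_i)$.

\begin{lemma}\label{lem:identity}
$\frac12\gamma(A,B)+\varpi(X)+\varpi(Y)-\varpi(Z)=\varepsilon$.
\end{lemma}

\begin{proof}
Both sides are universal, so it is enough to compare their contractions. For invertible $g,h\in\FA_2$,
\begin{align}
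\iota_\xi\gamma(g,h)
&=\tr\bigl((g^{-1}\xi g-\xi)\,dh\,h^{-1}\bigr)-\tr\bigl(g^{-1}dg\,(\xi-h\xi h^{-1})\bigr)\notag\\
&=\tr\xi\bigl(\mu(gh)-\mu(g)-\mu(h)\bigr).\label{eq:igamma}
\end{align}
Since $\varphi$ is odd, $\varpi(a)(\delta,\delta')=\tr(\delta a\cdot\varphi(\ad a)\delta'a)$. The formula for the differential of the exponential gives $\mu(e^a)=2\frac{\sinh\ad a}{\ad a}\,da$. Therefore
\begin{equation}\label{eq:ivarpi}
\iota_\xi\varpi(a)=\tr\xi\,[a,\varphi(\ad a)\,da]=\tr\xi\bigl(\tfrac12\mu(e^a)-da\bigr).
\end{equation}
So the left hand side contracts to $\tr\xi\,d(Z-X-Y)$. The right hand side contracts to $\tr\xi\,d\sum_i[p_i,q_i]$. These agree by \eqref{eq:commutators}.
\end{proof}

\subsubsection{Freezing the Parameters}
From now on $N$ is fixed, and $w$ and the $P_j$ are as in Definition~\ref{def:parameters}. Let $\bbF$ be an algebraic closure of the fraction field of $R$. The $2N^2$ partial derivatives of $R$ extend uniquely to $\bbF$. Let $\calT$ be their $\bbF$-linear span. We regard the 2-forms above as bilinear forms on $\calT$.

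Let $S\subset R$ be the ring of values of all power series in $\chi,w_1,\dots,w_r$, and let $C$ be the algebraic closure in $\bbF$ of its fraction field. Put
\[ L=C(t,w),\qquad \calD=\{\partial\in\calT:\ \partial\chi=0,\ \partial w_1=\dots=\partial w_r=0\}. \]
The field $L$ is finitely generated over $C$. It contains the entries of the $p_i$ and $q_i$ and, by \eqref{eq:CH}, those of $A$, $B$ and $Z$.

\begin{lemma}\label{lem:freeze}
Restriction to $L$ is an isomorphism $\calD\to\Der_C(L,\bbF)$. Consequently an element of $\Omega^2_{L/C}$ is zero if and only if it is zero as a bilinear form on $\calD$.
\end{lemma}

\begin{proof}
By the chain rule, a member of $\calD$ kills $S$, and therefore $C$. It is determined by its values on $t$, so restriction is injective.

Let $\delta\in\Der_C(L,\bbF)$, and let $\partial\in\calT$ have the same values on $t$. The two agree on $k[t]$, so $\partial$ kills $\sigma(X)$, $\sigma(Y)$ and all power series in them. By \eqref{eq:CH}, the two then agree on the entries of $A$ and $B$. Hence $\partial\chi=\delta\chi=0$.

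Now apply both derivations to the equations $P_j=0$. Let $J_t$ be the matrix of derivatives of the $P_j$ with respect to their polynomial variables $t$. For $\partial$, the chain rule gives $J_t\,\partial t+J\,\partial w=0$. For $\delta$, which kills the coefficients, we get $J_t\,\delta t+J_0\,\delta w=0$, where $J_0$ accounts only for the polynomial occurrences of $w$. The matrices $J_0$ and $J$ differ only in their first $r$ columns, and $\delta w_1=\dots=\delta w_r=0$. So $J_0\,\delta w=J\,\delta w$. As $\det J\neq0$, we get $\partial w=\delta w$. Thus $\partial$ lies in $\calD$ and restricts to $\delta$.

The last assertion follows because $\Der_C(L,\bbF)$ is dual to the finite dimensional space $\Omega^1_{L/C}\otimes_L\bbF$.
\end{proof}

Let $W$ be one of $X,Y,Z$. Its eigenvalues are distinct; for $Z$ this is because those of its linear term $X+Y$ are. By \eqref{eq:CH}, the eigenvalues of $W$ and of $e^W$ lie in $C$. Since these two matrices commute,
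\[ W=gDg^{-1},\qquad e^W=g\Lambda_Wg^{-1}, \]
for some $g\in GL_N(L)$ and diagonal matrices $D,\Lambda_W$ over $C$. With $\theta=g^{-1}dg$, define elements of $\Omega^2_{L/C}$ by
\[ \omega_W=\tr(D\,\theta\wedge\theta)=-d\tr(D\theta),\qquad \psi_W=\tr(\theta\wedge\Lambda_W\theta\Lambda_W^{-1}). \]
For $\delta,\delta'\in\calD$ put $\eta=(\delta g)g^{-1}$ and $\eta'=(\delta'g)g^{-1}$. Then $\delta W=[\eta,W]$, and
\begin{equation}\label{eq:psi}
\omega_W(\delta,\delta')=\tr(W[\eta,\eta']),\qquad \psi_W(\delta,\delta')=2\tr\bigl(\eta\,\sinh(\ad W)\eta'\bigr).
\end{equation}
Since $\ad W$ is skew for the trace pairing,
\begin{equation}\label{eq:varpi}
\varpi(W)(\delta,\delta')=-\tr\bigl(\eta\,(\sinh\ad W-\ad W)\eta'\bigr)=-\tfrac12\psi_W(\delta,\delta')-\omega_W(\delta,\delta').
\end{equation}
Lemmas~\ref{lem:identity} and~\ref{lem:freeze} now give an equality in $\Omega^2_{L/C}$:
\begin{equation}\label{eq:Gamma}
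\Gamma:=\gamma(A,B)-\psi_X-\psi_Y+\psi_Z=2(\varepsilon+\omega_X+\omega_Y-\omega_Z).
\end{equation}
Every term on the right lies in $d\,\Omega^1_{L/C}$. So $\Gamma$ is exact.

\subsubsection{Logarithmic Forms}
Let $\Omega_{\log}\subset\Omega^2_{L/C}$ be the additive subgroup generated by the forms $\frac{da}a\wedge\frac{db}b$ with $a,b\in L^\times$. We use the following classical results.

\begin{itemize}
\item[(K)] \cite[\S\S5, 8, 9]{Mi}. For a field $L$, the kernel $K_2(L)$ of the universal central extension of $SL(L)=\bigcup_nSL_n(L)$ is generated by Steinberg symbols. Each symbol is the commutator of lifts of two diagonal matrices.
\item[(D)] \cite[Corollaries 3.2.13(ii) and 3.2.14]{De}. Let $U$ be the complement of a normal crossings divisor in a smooth projective complex variety. Global forms with logarithmic poles along the divisor are closed, and they inject into $H^*(U,\bbC)$.
\end{itemize}

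\begin{lemma}\label{lem:beta}
There is a map $\beta\colon GL_N(L)\to\Omega^2_{L/C}/\Omega_{\log}$ such that
\[ \gamma(g,h)\equiv\beta(g)+\beta(h)-\beta(gh)\pmod{\Omega_{\log}}. \]
Its restriction to $GL_N(C)$ is a homomorphism that vanishes on $SL_N(C)$. Moreover $\beta(e^W)\equiv\beta(\Lambda_W)+\psi_W$.
\end{lemma}

\begin{proof}
The Leibniz rule gives $\gamma(g,h)+\gamma(gh,l)=\gamma(h,l)+\gamma(g,hl)$. So $\gamma$ defines a central extension of $SL(L)$ by $\Omega^2_{L/C}/\Omega_{\log}$. On diagonal matrices $\gamma$ takes values in $\Omega_{\log}$, so their lifts commute. By (K), the map from the universal central extension to this one kills $K_2(L)$. Hence the extension splits, and $\gamma$ is a coboundary on $SL(L)$ modulo $\Omega_{\log}$. Pull back along $g\mapsto g\oplus(\det g)^{-1}$. This changes $\gamma(g,h)$ only by $d\log\det g\wedge d\log\det h$, and so it gives $\beta$.

The form $\gamma(g,h)$ vanishes if $g$ or $h$ has entries in $C$, and $SL_N(C)$ is perfect. This proves the second assertion. Applying $\beta$ to $e^Wg=g\Lambda_W$ gives $\beta(e^W)\equiv\beta(\Lambda_W)+\gamma(e^W,g)$. Finally, $e^{-W}de^W=g(\Lambda_W^{-1}\theta\Lambda_W-\theta)g^{-1}$ and $dg\,g^{-1}=g\theta g^{-1}$. As $\tr(\theta\wedge\theta)=0$, we get $\gamma(e^W,g)=\psi_W$.
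\end{proof}

\begin{lemma}\label{lem:exact}
An exact element of $\Omega_{\log}$ is zero.
\end{lemma}

\begin{proof}
An equation $\sum\frac{da_i}{a_i}\wedge\frac{db_i}{b_i}=d\alpha$ holds on some smooth affine $C$-variety $U$ with function field $L$, on which the $a_i,b_i$ are units and $\alpha$ is regular. These data are defined over a finitely generated subfield of $C$, so we may assume that the ground field is $\bbC$. The left hand side has logarithmic poles on a normal crossings compactification of $U$, and its cohomology class is zero. By (D), it is zero.
\end{proof}

By Lemma~\ref{lem:beta} and the equation $AB=e^Z$,
\[ \Gamma\equiv\beta(\Lambda_X)+\beta(\Lambda_Y)-\beta(\Lambda_Z)=\beta(\Lambda_X\Lambda_Y\Lambda_Z^{-1})=0\pmod{\Omega_{\log}}, \]
since the last matrix has determinant 1. Thus $\Gamma$ lies in $\Omega_{\log}$. By \eqref{eq:Gamma} and Lemma~\ref{lem:exact}, $\Gamma=0$. That is,
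\begin{equation}\label{eq:vanishing}
\psi_X+\psi_Y-\gamma(A,B)=\psi_Z\qquad\text{on }\calD.
\end{equation}

\subsubsection{Counting}
Let $V$ be the space of pairs $(\eta,\zeta)$ of $N\times N$ matrices over $\bbF$. Each pair gives $\delta\in\calT$ by $\delta X=[\eta,X]$ and $\delta Y=[\zeta,Y]$. Define an alternating form on $V$ by
\[ \Psi=2\tr\bigl(\eta\,\sinh(\ad X)\eta'\bigr)+2\tr\bigl(\zeta\,\sinh(\ad Y)\zeta'\bigr)-\gamma(A,B)(\delta,\delta'). \]
In the basis of matrix units, the matrix of $\Psi$ has entries in $R$ without constant terms. The contribution of $\gamma$ starts in degree 2, so the part of degree 1 is
\[ 2\tr(\eta[X,\eta'])+2\tr(\zeta[Y,\zeta']). \]
This has rank $2(N^2-N)$. A non-zero minor of the degree 1 part is the lowest term of the corresponding minor of $\Psi$. So $\Psi$ has rank at least $2(N^2-N)$.

Let $V_0\subset V$ be the subspace on which $\delta\in\calD$. Every $\delta$ coming from $V$ kills $\sigma(X)$ and $\sigma(Y)$, and hence also $\det(AB)=e^{\tr X+\tr Y}$. So killing $\sigma(AB-1)$ imposes at most $N-1$ conditions, and $V_0$ has codimension at most $N-1+r$. Each linear condition lowers the rank of a bilinear form by at most 2.

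The expression for $\psi_W$ in \eqref{eq:psi} is unchanged when a matrix commuting with $W$ is added to $\eta$ or $\eta'$. This has two consequences. First, by \eqref{eq:vanishing}, the restriction of $\Psi$ to $V_0$ is the pullback of $\psi_Z$. Second, $\psi_Z$ has rank at most $N^2-N$. Therefore
\[ 2(N^2-N)-2(N-1+r)\leq N^2-N, \]
which is the inequality $2r\geq(N-1)(N-2)$. This proves Theorem~\ref{thm:bound}, and with it Theorems~\ref{thm:main} and~\ref{thm:consequences}. \qed

\section{Odds and Ends}\label{sec:odds}

\subsection{Surfaces}
For a surface of genus $g\geq1$ with one boundary component, the analogue of a solution of the first KV equation is a symplectic expansion \cite{Ma}. It consists of Lie series $a_i=x_i+\cdots$ and $b_i=y_i+\cdots$ in $2g$ variables such that
\[ \log\prod_{i=1}^ge^{a_i}e^{b_i}e^{-a_i}e^{-b_i}=\sum_{i=1}^g[x_i,y_i]. \]

\begin{theorem}
The series $\log(e^xe^ye^{-x}e^{-y})$ is not a finite sum of commutators of elementary series. No symplectic expansion consists of elementary series.
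\end{theorem}

\begin{proof}
The second statement follows from the first: invert the automorphism $x_i\mapsto a_i$, $y_i\mapsto b_i$, and then set $x_i=y_i=0$ for $i>1$.

Suppose the series equals $\sum[p_i,q_i]$, with all $p_i,q_i$ given by a formula with $n$ steps. Repeat the constructions above with $K=ABA^{-1}B^{-1}$ in place of $AB$, both in $\chi$ and in $Z=\log K$. The eigenvalues of $Z$ are distinct because those of $[X,Y]$ are. Proposition~\ref{prop:count} and Lemmas~\ref{lem:freeze}--\ref{lem:exact} hold with the same proofs. Put
\[ \Theta=\gamma(A,B)+\gamma(AB,A^{-1})+\gamma(ABA^{-1},B^{-1}). \]
Since $\mu(h^{-1})=-\mu(h)$, Equation~\eqref{eq:igamma} gives $\iota_\xi\Theta=\tr\xi\mu(K)$. By \eqref{eq:ivarpi} and Lemma~\ref{lem:contraction}, $\frac12\Theta-\varpi(Z)=\varepsilon$. By \eqref{eq:varpi}, the element $\Theta+\psi_Z=2(\varepsilon-\omega_Z)$ of $\Omega^2_{L/C}$ is exact.

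Since $\gamma(h,h^{-1})=0$, we have $\beta(h^{-1})=-\beta(h)$. Using $\det K=1$, we get $\Theta\equiv-\beta(K)\equiv-\psi_Z$ modulo $\Omega_{\log}$. By Lemma~\ref{lem:exact}, $\Theta=-\psi_Z$ on $\calD$, so there it has rank at most $N^2-N$.

But the value of $\Theta$ at $t=0$ is $2\tr(dX\wedge dY)$, so it has rank $2N^2$ on $\calT$. The codimension of $\calD$ is at most $(n+3)N$. Thus $2N^2-2(n+3)N\leq N^2-N$, which fails for large $N$.
\end{proof}

\subsection{Finite Degrees}
The \emph{shape} of a formula is its list of letters $z_{ji}$, with the series $f_j$ forgotten. A shape leaves infinitely many coefficients free. Nevertheless it can imitate an associator only up to a bounded degree.

\begin{proposition}
For each field $k$ and each shape there is a degree $e$ such that no series given by a formula of that shape agrees with a Drinfel'd associator up to degree $e$.
\end{proposition}

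\begin{proof}
Otherwise choose a formula and an associator for each $e$, and take the ultraproduct of their coefficients along a non-principal ultrafilter. The condition $\det(I-T)\neq0$ is preserved. In each degree, \eqref{eq:formula} and \eqref{eq:hexagons} are finitely many polynomial equations in finitely many coefficients, so they are preserved too. We obtain an elementary solution of the hexagons over an ultrapower of $k$. The proof of Theorem~\ref{thm:consequences}(3) excludes this.
\end{proof}

\subsection{What Is Not Excluded}\label{subsec:limits}
In Theorem~\ref{thm:main} the finite sum cannot be replaced by an integral. If $z_\tau=\ch(x,\tau y)$, then $\frac{d}{d\tau}z_\tau=\frac{\ad z_\tau}{1-e^{-\ad z_\tau}}y$, and so
\[ \ch(x,y)-x-y=\int_0^1[z_\tau,\,h(\ad z_\tau)y]\,d\tau,\qquad h(s)=\frac1{1-e^{-s}}-\frac1s. \]
The integrand is a single commutator of elementary series. Our count does not apply because the integral uses the eigenvalues of $z_\tau$ for all $\tau$. Likewise, one linear differential equation is enough to produce an associator \cite{Dr}.

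Nor does the count apply to transcendental functions of operators such as $\ad x\circ\ad y$, which have $N^2$ eigenvalues. It also says nothing against a calculus that takes an associator as a primitive symbol. The question that seems to us most natural after this paper is the following.

\begin{problem}
Can an associator be written using elementary operations and finitely many integrations over scalar parameters?
\end{problem}

\section{Glossary of Notation}

{\small\noindent
\begin{tabular}{@{}ll@{\qquad}l@{}}
$\beta$ & a primitive of the cocycle $\gamma$ modulo $\Omega_{\log}$ & \ref{subsec:proof}\\
$\Gamma$ & Goldman's form & \ref{subsec:proof}\\
$\gamma,\varepsilon,\varpi$ & the forms in the universal identity & \ref{subsec:proof}\\
$\sigma,\chi$ & coefficients of characteristic polynomials & \ref{subsec:matrices}\\
$\psi_W,\omega_W$ & forms on the conjugacy class of $W$ & \ref{subsec:proof}\\
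$\Omega_{\log}$ & sums of forms $d\log a\wedge d\log b$ & \ref{subsec:proof}\\
$A,B,Z$ & $e^X$, $e^Y$, $\log(AB)$ & \ref{subsec:matrices}\\
$C\subset L\subset\bbF$ & frozen constants, function field, ambient field & \ref{subsec:proof}\\
$\calD\subset\calT$ & directions fixing the parameters, all directions & \ref{subsec:proof}\\
$\calE_m\subset\FA_m$ & elementary series, all series & \ref{subsec:formulae}\\
$f\langle\cdots\rangle$ & the ordered functional calculus & \ref{subsec:formulae}\\
$N,n,r$ & matrix size, number of steps, number of parameters & \ref{sec:elementary}
\end{tabular}}

\begin{thebibliography}{ANXZ}
\small

\bibitem[AET]{AET} A.~Alekseev, B.~Enriquez and C.~Torossian, \emph{Drinfeld associators, braid groups and explicit solutions of the Kashiwara-Vergne equations}, Publ. Math. IH\'ES \textbf{112} (2010).

\bibitem[AMM]{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998).

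\bibitem[AM1]{AM1} A.~Alekseev and E.~Meinrenken, \emph{Poisson geometry and the Kashiwara-Vergne conjecture}, arXiv:math/0209346.

\bibitem[AM2]{AM2} A.~Alekseev and E.~Meinrenken, \emph{On the Kashiwara-Vergne conjecture}, Invent. Math. \textbf{164} (2006).

\bibitem[ANXZ]{ANXZ} A.~Alekseev, F.~Naef, X.~Xu and C.~Zhu, \emph{Chern-Simons, Wess-Zumino and other cocycles from Kashiwara-Vergne and associators}, arXiv:1702.08857.

\bibitem[AT]{AT} A.~Alekseev and C.~Torossian, \emph{The Kashiwara-Vergne conjecture and Drinfeld's associators}, Ann. of Math. \textbf{175} (2012).

\bibitem[Ax]{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971).

\bibitem[BN1]{BN1} D.~Bar-Natan, \emph{Non-associative tangles}, in Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem[BN2]{BN2} D.~Bar-Natan, \emph{Balloons and hoops and their universal finite type invariant, BF theory, and an ultimate Alexander invariant}, Acta Math. Vietnam. \textbf{40} (2015).

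\bibitem[BD]{BD} D.~Bar-Natan and Z.~Dancso, \emph{Finite type invariants of w-knotted objects I: w-knots and the Alexander polynomial}, Algebr. Geom. Topol. \textbf{16} (2016), arXiv:1405.1956.

\bibitem[Bu]{Bu} E.~Burgunder, \emph{Eulerian idempotent and Kashiwara-Vergne conjecture}, Ann. Inst. Fourier \textbf{58} (2008).

\bibitem[CEG]{CEG} W.~Crawley-Boevey, P.~Etingof and V.~Ginzburg, \emph{Noncommutative geometry and quiver algebras}, Adv. Math. \textbf{209} (2007).

\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[Dr]{Dr} V.~G.~Drinfel'd, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. \textbf{2} (1991).

\bibitem[FG]{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006).

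\bibitem[KV]{KV} M.~Kashiwara and M.~Vergne, \emph{The Campbell-Hausdorff formula and invariant hyperfunctions}, Invent. Math. \textbf{47} (1978).

\bibitem[Ku1]{Ku1} V.~Kurlin, \emph{Compressed Drinfeld associators}, J. Algebra \textbf{292} (2005).

\bibitem[Ku2]{Ku2} V.~Kurlin, \emph{The Baker-Campbell-Hausdorff formula in the free metabelian Lie algebra}, J. Lie Theory \textbf{17} (2007).

\bibitem[LM]{LM} T.~Q.~T.~Le and J.~Murakami, \emph{Kontsevich's integral for the Kauffman polynomial}, Nagoya Math. J. \textbf{142} (1996).

\bibitem[Li]{Li} J.~Lieberum, \emph{The Drinfeld associator of $\mathfrak{gl}(1|1)$}, arXiv:math/0204346.

\bibitem[Mas]{Mas} V.~P.~Maslov, \emph{Operational Methods}, Mir, 1976.

\bibitem[Ma]{Ma} G.~Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France \textbf{140} (2012).

\bibitem[Me]{Me} A.~Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

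\bibitem[Mi]{Mi} J.~Milnor, \emph{Introduction to Algebraic K-Theory}, Ann. of Math. Studies \textbf{72}, Princeton, 1971.

\bibitem[Pa]{Pa} G.~Pappas, \emph{Volume and symplectic structure for $\ell$-adic local systems}, arXiv:2006.03668.

\bibitem[Ro]{Ro} F.~Rouvi\`ere, \emph{D\'emonstration de la conjecture de Kashiwara-Vergne pour l'alg\`ebre $\mathfrak{sl}(2)$}, C. R. Acad. Sci. Paris \textbf{292} (1981).

\end{thebibliography}

\end{document}
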